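# Proper minimal surfaces in cusped hyperbolic manifolds, and in their products with a circle, have finitely many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a finite-volume hyperbolic manifold of any dimension. We prove, with no topological hypothesis, that every properly immersed minimal surface in $N$ or $N\times S^1$ has finitely many ends. We then extend the finite total curvature theorem of Collin, Hauswirth and Rosenberg from finite topology to finite genus, and from codimension one to every codimension, with explicit convergence rates at the ends. We also show that finite genus implies finite topology for proper surfaces of constant mean curvature less than one in finite-volume hyperbolic 3-manifolds.

## 1. Introduction

Throughout, $N$ is a complete noncompact hyperbolic manifold of finite volume and dimension $n\ge2$, and $S^1=\mathbb R/h\mathbb Z$. Outside a compact set, $N\times S^1$ is a finite union of cusps
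$$F\times[0,\infty)\times S^1\quad\text{with metric}\quad e^{-2s}|dx|^2+ds^2+dt^2,$$
where $(F,|dx|^2)$ is a closed flat manifold. Put $y=e^s$. A minimal surface in $N$ is also minimal in $N\times S^1$, so all statements about $N\times S^1$ apply to $N$.

The surface $\Sigma$ is connected and has no boundary. It need not be embedded or orientable.

### Previous results

- Collin, Hauswirth and Rosenberg [CHR] treat properly immersed minimal surfaces of **finite topology** in $N^3$ and $N^2\times S^1$. They prove that $\int_\Sigma K=2\pi\chi(\Sigma)$ and that each end is asymptotic to a standard end. Hauswirth and Menezes [HM] study further quotients of $\mathbb H^2\times\mathbb R$, assuming finite total curvature.
- Collin, Hauswirth, Mazet and Rosenberg [CHMR] show that a properly embedded minimal surface of **bounded curvature** in $N^3$ has finite topology.
- Meeks and Ramos [MR, Theorem 1.3] treat properly immersed surfaces in $N^3$ with $|H_\Sigma|\le H<1$. These have finite area and satisfy $\int K=2\pi\chi$, where both sides may be $-\infty$. They have finite topology if the second fundamental form is bounded. If $H_\Sigma\equiv H$, each **annular** end is asymptotic, with finite multiplicity, to a totally umbilic annulus.
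- De Paiva, Liu, Nardulli, Piccione and Ripoll [PLNPR] obtain exponential convergence in $y$ for graphical minimal ends in $N^3$.

To my knowledge, infinitely many ends had not been excluded, even in genus zero.

### New results

Let $\Sigma_r$ be $\Sigma$ with the parts $\{s>r\}$ removed.

**Theorem 1.** *Every properly immersed minimal surface $\Sigma$ in $N\times S^1$ has finitely many ends. Moreover, there are an integer $Q\ge0$ and a constant $c$ such that*
$$\operatorname{Area}(\Sigma_r)=Qhr+c+O(e^{-r}).$$

To describe an annular end we assume $F=\mathbb R^{n-1}/\Lambda$. By Bieberbach's theorem this holds after passing to finite covers of the cusp and of the end. For nonzero $(v,q)\in\Lambda\times\mathbb Z$, a *standard end of type* $(v,q)$ is
$$(y,\theta)\mapsto\Big(x_0+\frac{\theta}{2\pi}v,\ y,\ t_0+\frac{\theta}{2\pi}qh\Big).$$
In $N^3$ and $N^2\times S^1$ these are the standard ends of [CHR].

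**Theorem 2.** *For a properly immersed minimal surface $\Sigma$ in $N\times S^1$, finite genus, finite topology and finite total curvature are equivalent. When they hold,*
$$\int_\Sigma K=2\pi\chi(\Sigma),$$
*and each end converges smoothly to a standard end of some type $(v,q)$. Its distance from that standard end is*
$$O\big(e^{-2\pi y/|v|}\big)\ \text{ if } q=0,\qquad O\Big(y^{-\sqrt{1+(2\pi/(qh))^2}}\Big)\ \text{ if } q\ne0 .$$

The smooth convergence is made precise in (13), (15) and Step 4 of Section 4.

**Theorem 3.** *Let $N$ be orientable and three-dimensional. Let $\Sigma$ be properly immersed in $N$ with constant mean curvature $H\in(0,1)$. If $\Sigma$ has finite genus, then it has finite topology. Hence, by [MR], its total curvature is finite and equal to $2\pi\chi(\Sigma)$, and all its ends are asymptotic to totally umbilic annuli.*

Section 6 shows that Theorem 2 fails if $S^1$ is replaced by a flat 2-torus. I do not decide whether proper minimal surfaces of infinite genus exist in $N\times S^1$. Theorem 1 applies to them if they do.

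### Method and credit

Each end has area at least $ce^{-r}$ at depth $r$. To count ends we must therefore control the area with error $O(e^{-r})$, and no slower rate will do. In $N$ this follows from monotonicity. In $N\times S^1$ the small ends must be detected beside $Q$ sheets of infinite area, which may be joined by arbitrarily many handles. Proposition 6 is the tool for this.

The superharmonicity of $s$ is used as in [MR]. Lemma 7 follows the idea of Allard's strong constancy lemma [A]. Section 2 is motivated by Serre's work on positive divergence-free tensors [S]. It is closely related to the quasiconvexity of the Burkholder–Šverák function on symmetric matrices, which Guerra [G] proved by Morse theory. We need a local estimate with a power gain, and we prove it directly. I also recall signed excess estimates from the work on stationary varifolds in [O]. No result of [A], [S], [G] or [O] is assumed.

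## 2. An inequality in the plane

For a symmetric matrix, $|\cdot|$ is the operator norm and $\lambda_{\min}$ is the least eigenvalue.

**Lemma 4.** *Let $T$ be a triangle with vertices $a_i$, angles $\beta_i$ and incentre $c$. For almost every $z\in T$, let $\mathbf e(z)$ be a unit vector parallel to the side nearest to $z$. Then for $\varphi\in C^{1,1}(\mathbb R^2)$,*
$$\int_T D^2\varphi(\mathbf e,\mathbf e)=\sum_{i=1}^3\sin\beta_i\,\big(\varphi(a_i)-\varphi(c)\big).$$

*Proof.* By mollification we may assume that $\varphi$ is smooth. Let $r_0$ be the inradius. The points of $T$ at distance $r$ from $\partial T$ form the boundary of the triangle with vertices $a_i(r)=a_i+\frac r{r_0}(c-a_i)$, and $\mathbf e$ is tangent to this boundary.

If $b_i$ is the inward unit bisector at $a_i$, then $a_i'(r)=b_i/\sin(\beta_i/2)$. The integral of $D^2\varphi(\mathbf e,\mathbf e)$ along the three sides is therefore
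$$-\sum_i2\cos(\beta_i/2)\,b_i\cdot\nabla\varphi(a_i(r))=-\sum_i\sin\beta_i\,\frac d{dr}\varphi(a_i(r)).$$
Integrate over $0<r<r_0$. ∎

**Lemma 5.** *Let $m,\sigma>0$, and let $\psi\in C_c^\infty(\mathbb R^2)$ satisfy $\int|D^2\psi|\le m$. Put $u=\psi+\frac\sigma2|z|^2$. Let $\Gamma$ be the convex envelope of $u$, and let $\Omega=\{u>\Gamma\}$. Then $|\Omega|\le m/\sigma$, and for every Lipschitz function $\chi\ge0$,*
$$\int_\Omega\chi\,\lambda_{\min}(D^2u)\le30\operatorname{Lip}(\chi)\,m\sqrt{m/\sigma}.$$

*Proof.* We have $|\psi|\le\int|\partial_1\partial_2\psi|\le m$. So the tangent planes of $u$ at points far from $\operatorname{supp}\psi$ lie below $u$, and $\Omega$ is bounded.

The formula $\Gamma(z)=\inf\sum c_iu(z_i)$, taken over convex combinations $z=\sum c_iz_i$, gives
$$0\le\Gamma(z+z')+\Gamma(z-z')-2\Gamma(z)\le\|D^2u\|_\infty|z'|^2.$$
Thus $\Gamma\in C^{1,1}$. The function $\varphi=u-\Gamma\ge0$ has compact support. On the contact set $Z=\mathbb R^2\setminus\Omega$ we have $\nabla\varphi=0$, so $D^2\varphi=0$ almost everywhere on $Z$.

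*Triangulations.* Let $Z_k$ be a maximal $1/k$-separated subset of $Z$. The lower convex hull of the graph of $u|_{Z_k}$ projects to a locally finite tiling of the plane by convex polygons with vertices in $Z_k$ (the weighted Delaunay tiling). Cut these polygons into triangles along diagonals. For each triangle $T$ there is an affine function $\ell$ with $\ell\le u$ on $Z_k$ and equality at the vertices of $T$.

A minimum point of $u-\ell$ lies in $Z$, hence within $1/k$ of $Z_k$. Taylor's formula gives $u-\ell\ge-\varepsilon_k$ everywhere, where $\varepsilon_k=\|D^2u\|_\infty/k^2$. Consequently
$$\ell-\varepsilon_k\le\Gamma\le\ell\quad\text{on }T.\tag{1}$$

Write $u-\ell=\psi+\frac\sigma2|z-z_0|^2-b$. Evaluating at $z_0$ gives $b\le m+\varepsilon_k\le2m$ for large $k$. The vertices of $T$ then satisfy $\frac\sigma2|z-z_0|^2\le3m$. So $\operatorname{diam}T\le d:=5\sqrt{m/\sigma}$.

Let $\mathbf e_k$ be the field of Lemma 4 on each triangle. Since $\varphi\ge0$ vanishes at the vertices, $\int_TD^2\varphi(\mathbf e_k,\mathbf e_k)\le0$. Replace $\chi$ by $\min_T\chi$ on each triangle, estimate the error, and sum. This gives
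$$\int_\Omega\chi\,D^2\varphi(\mathbf e_k,\mathbf e_k)\le d\operatorname{Lip}(\chi)\int_\Omega|D^2\varphi|.\tag{2}$$

*The limit.* We claim that $D^2\Gamma(\mathbf e_k,\mathbf e_k)\to0$ almost everywhere in $\Omega$. Let $z\in\Omega$ be a point where $\Gamma$ is twice differentiable and all $\mathbf e_k$ are defined. From any subsequence, extract one along which the vertices of the triangles containing $z$ converge. By (1), $\Gamma$ is affine on the limit triangle.

If the limit triangle is nondegenerate, then $D^2\Gamma(z)=0$. Otherwise the inradii tend to zero. Along a further subsequence, the sides nearest to $z$ then converge to a segment through $z$ with endpoints in $Z$. Since $z\notin Z$, it is an interior point of this segment. Thus $D^2\Gamma(z)$ vanishes in the limiting direction of $\mathbf e_k(z)$. This proves the claim.

By (2) and dominated convergence,
$$\int_\Omega\chi\,\lambda_{\min}(D^2u)\le d\operatorname{Lip}(\chi)\int_\Omega|D^2\varphi|.$$
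Taking $\chi=1$ gives $\sigma|\Omega|\le m$. Hence $\int_\Omega|D^2u|\le2m$. Also
$$\int_\Omega|D^2\Gamma|\le\int_\Omega\Delta\Gamma=\int_\Omega\Delta u\le4m.$$
So $\int_\Omega|D^2\varphi|\le6m$, which finishes the proof. ∎

**Proposition 6.** *Let $D\subset\mathbb R^2$ be bounded and open, and let $0\le\chi\in C_c^\infty(D)$. Let $B$ be a smooth symmetric matrix field and $w$ a smooth function on $D$. Suppose that*
$$B\ge w\,\mathrm{Id},\qquad\int_D\big(|B|+|\operatorname{div}B|\big)\le m\le1.$$
*Then, with $C=C(D,\chi)$,*
$$\int\chi w\le\int_{\{\operatorname{tr}B<1\}}\chi\,w_++Cm^{8/7}.$$

*Proof.* Assume $m>0$. Fix $\zeta\in C_c^\infty(D)$ equal to $1$ near $\operatorname{supp}\chi$. With $G=\frac1{2\pi}\log|z|$, put
$$\psi_0=G*(\zeta\operatorname{tr}B),\qquad S=\zeta B-(\Delta\psi_0\,\mathrm{Id}-D^2\psi_0).$$
The field $S$ is symmetric and traceless. It tends to zero at infinity, and $\operatorname{div}S=\operatorname{div}(\zeta B)$. In complex notation, $\operatorname{div}S=2\partial_z(S_{11}+iS_{12})$. The Cauchy–Pompeiu formula therefore gives $|S|\le C|z|^{-1}*|\operatorname{div}(\zeta B)|$, and so
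$$\|S\|_{L^{3/2}(D)}\le Cm.$$

It follows that $\|D^2\psi_0\|_{L^1(D)}\le Cm$. Since $G$ and $\nabla G$ are locally integrable, also $\|\psi_0\|_{W^{1,1}(D)}\le Cm$. Thus $\psi=\zeta\psi_0$ satisfies $\int|D^2\psi|\le Cm$. The matrices $D^2\psi$ and $\Delta\psi\,\mathrm{Id}-D^2\psi$ have the same eigenvalues. So on $\operatorname{supp}\chi$,
$$w\le\lambda_{\min}(D^2\psi)+|S|,\qquad\Delta\psi=\operatorname{tr}B.\tag{3}$$

Apply Lemma 5 with $\sigma=m^{4/7}\ge m$, keeping its notation. It gives
$$\int_\Omega\chi\,\lambda_{\min}(D^2\psi)\le Cm^{17/14}.$$

Let $Z'=Z\cap\operatorname{supp}\chi\cap\{\operatorname{tr}B\ge1\}$, so that $|Z'|\le2m$. On $Z'$ we have $D^2u\ge0$ and $\Delta u\ge1$. Hence $\lambda_{\min}(D^2\psi)\le2\det D^2u$ there.

At a point of $Z$ the tangent plane lies below $u$. Testing this at unit distance gives $|\nabla\psi|\le2\|\psi\|_\infty+\sigma/2$. So $|\nabla u|\le C\sigma$ on $Z'$. Almost every vector has at most one preimage under $\nabla u|_Z$, because the Legendre transform of $\Gamma$ is differentiable almost everywhere. By the area formula,
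$$\int_{Z'}\chi\,\lambda_{\min}(D^2\psi)\le C\int_{Z'}\det D^2u\le C\sigma^2=Cm^{8/7}.$$

Finally, Hölder's inequality gives
$$\int_{\Omega\cup Z'}\chi|S|\le Cm\,(m/\sigma)^{1/3}=Cm^{8/7}.$$
By (3), $\int_{\Omega\cup Z'}\chi w\le Cm^{8/7}$. On the rest of $\operatorname{supp}\chi$ we have $\operatorname{tr}B<1$. ∎

## 3. Proof of Theorem 1

A *piece* is a surface $U$, possibly disconnected, with a proper minimal immersion into the part $\{s\ge a_0\}$ of a cusp, such that $\partial U\subset\{s=a_0\}$.

On a piece, let $P$ be the Gram matrix of the tangential gradients $\nabla s,\nabla t$. Its eigenvalues satisfy $1\ge p_1\ge p_2\ge0$. Put
$$\rho=2-p_1-p_2,\qquad J=\sqrt{p_1p_2}.$$
Then
$$p_2\le J\le p_1\le p_2+\rho.\tag{4}$$
The ambient Hessians of $s$ and $t$ are $-e^{-2s}|dx|^2$ and $0$. By minimality,
$$\Delta s=-\rho,\qquad\Delta t=0.\tag{5}$$

For regular values $a$ of $s$, put $\tau(a)=\int_{\{s=a\}}|\nabla s|$. By (5), $\tau$ is nonincreasing. Write its limit as $Qh$, where for now $Q\ge0$ is a real number. Then
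$$E(a):=\int_{\{s>a\}}\rho$$
is finite and tends to zero, and $E(a)=\tau(a)-Qh$ at regular values.

The map $\Pi=(s,t)$ is proper and has Jacobian $J$. Let $\Theta$ count its preimages. Define measures on the cylinder by
$$A=\Pi_*(P\,d\Sigma),\qquad\mu=\Pi_*(\rho\,d\Sigma).$$
We identify functions with their multiples of $ds\,dt$, and lift everything periodically to the $(s,t)$-plane. The area formula gives $\Theta=\Pi_*(J\,d\Sigma)$. Using (4), and testing (5) against functions of $(s,t)$, we get
$$A=\Theta\,\mathrm{Id}+R,\qquad|R|\le\mu,\qquad\operatorname{div}A=-(\mu,0).\tag{6}$$

Put $g=\Theta-Q$ and $B=A-Q\,\mathrm{Id}=g\,\mathrm{Id}+R$. By the coarea formula, over one period in $t$,
$$\int\phi(s)\,dB^{ss}=\int\phi(s)E(s)\,ds.\tag{7}$$
For $a\ge a_0$ and $j=0,1,2$, let
$$D_j=(a+j,\ a+5-j)\times\big(-(3-j)h,\ (3-j)h\big).$$

**Lemma 7.** *The number $Q$ is an integer, and $|B|(D_1)\le C(1+Q)E(a)$, where $C$ depends only on $h$.*

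*Proof.* Put $m=E(a)$. We first show that
$$\Big|\int g\phi\Big|\le Cm\|\phi\|_{C^1}\qquad\text{for }\phi\in C_c^\infty(D_0).\tag{8}$$
Write the periodization of $\phi$ as $\phi_0(s)+\partial_t\eta$, with $\eta$ periodic and $\|\eta\|_{C^1}\le C\|\phi\|_{C^1}$. The term $\int g\phi_0$ is controlled by (7) and $|R|\le\mu$. By (6), the other term equals $-\sum_j\int\partial_j\eta\,dR^{tj}$. This proves (8).

By (6), $\Delta g=-\partial_i\partial_jR^{ij}-\partial_s\mu$ as distributions in the plane. So $g=g_1+g_2$ on $D_0$, where $g_2$ is harmonic and
$$g_1=-\partial_i\partial_jG*(R^{ij}|_{D_0})-\partial_sG*(\mu|_{D_0}).$$
Since $\nabla G$ is locally integrable, $g_1$ also satisfies (8). Hence so does $g_2$, and the mean value property gives $|g_2|\le Cm$ on $D_1$.

On $D_0$, the distribution $g_1=g-g_2$ is a locally integrable function. Apply the Calderón–Zygmund weak $(1,1)$ inequality to its mollifications and pass to the almost everywhere limit. Together with the bound on $g_2$, this gives
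$$|\{|g|>\varepsilon\}\cap D_1|\le Cm/\varepsilon\qquad\text{for all }\varepsilon>0.$$

Now $|g|\ge\operatorname{dist}(Q,\mathbb Z)$ almost everywhere, and $m\to0$ as $a\to\infty$. So $Q\in\mathbb Z$. Then $g$ is integer valued, and $|\{g\ne0\}\cap D_1|\le Cm$.

Since $g\ge-Q$, we get $\int_{D_1}g_-\le CQm$. By (6) and (7), $|\int_{D_1}g|\le Cm$. Thus $\int_{D_1}|g|\le C(1+Q)m$, and the lemma follows. ∎

We have $\Pi_*(d\Sigma)-Q=\frac12(\operatorname{tr}B+\mu)$. So for every interval $I\subset[a+2,a+3]$,
$$\big|\operatorname{Area}(U\cap\{s\in I\})-Qh|I|\big|\le C(1+Q)E(a),\qquad C=C(h).\tag{9}$$

**Proposition 8.** *Every piece satisfies $E(a)=O(e^{-a})$.*

*Proof.* Since $p_2\le J$, the measure $w=\Pi_*(p_2\,d\Sigma)-Q$ is a locally integrable function. By (4) and $p_1+p_2\ge2J$,
$$B\ge w\,\mathrm{Id},\qquad B^{ss}-\mu\le w\le g,\qquad\operatorname{tr}B\ge2g.\tag{10}$$

Choose $0\le\chi_1\in C_c^\infty(2,3)$ with integral $1$. Choose $0\le\chi_2\in C_c^\infty(-h,h)$ whose translates by $h\mathbb Z$ sum to $1$. Put $\chi=\chi_1(s-a)\chi_2(t)$.

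For large $a$, Lemma 7 and (6) allow us to apply Proposition 6 on $D_2$ to the mollifications $B_\varepsilon,w_\varepsilon$, with $m=CE(a)$. At almost every point where $w>0$, the integer $g$ is at least $1$. There $\liminf_{\varepsilon\to0}\operatorname{tr}B_\varepsilon\ge2$, by (10). Since $w_\varepsilon\to w$ in $L^1$, it follows that
$$\int_{\{\operatorname{tr}B_\varepsilon<1\}}\chi\,(w_\varepsilon)_+\to0.$$
Hence $\int\chi w\le CE(a)^{8/7}$, with $C$ independent of $a$.

Put $f(a)=\int\chi_1(s-a)E(s)\,ds$, so that $E(a+3)\le f(a)\le E(a+2)$. By (7) and the definition of $E$,
$$f(a)=\int\chi\,dB^{ss},\qquad f'(a)=-\int\chi\,d\mu.$$
So (10) gives, for large $a$,
$$f'(a)+f(a)\le Cf(a-3)^{8/7}.\tag{11}$$

Let $\beta=15/16$. Since $f\to0$, there is $a_1$ such that for $a\ge a_1$ the right side of (11) is at most $\frac12(1-\beta)e^{-3\beta}f(a-3)$. Choose $M$ with $f(a)<Me^{-\beta a}$ on $[a_1-3,a_1]$. At a first later point of equality we would have
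$$(1-\beta)Me^{-\beta a}\le f'(a)+f(a)\le\tfrac12(1-\beta)Me^{-\beta a},$$
which is impossible. So $f(a)\le Me^{-\beta a}$ for $a\ge a_1$.

Substituting this in (11) gives $(e^af)'\le Ce^{-a/14}$. Hence $e^af$ is bounded. ∎

**Lemma 9.** *Let $V$ be a connected noncompact surface, properly immersed in the part $\{s\ge a\}$ of a cusp of $N$ or $N\times S^1$. Suppose that $\emptyset\ne\partial V\subset\{s=a\}$ and that the mean curvature has norm at most $1$. Then*
$$\operatorname{Area}(V\cap\{a+2<s<a+3\})\ge ce^{-a},$$
*where $c>0$ depends only on the ambient manifold.*

*Proof.* In this region the injectivity radius is at least $r=c_1e^{-a}$, for a small constant $c_1$. The surface meets every level of $s$ above $a$. So the region contains at least $c_2/r$ disjoint balls of radius $r$ centred on $V$. By the monotonicity formula, $V$ has area at least $c_3r^2$ in each. ∎

*Proof of Theorem 1.* It suffices to treat the piece $U$ of $\Sigma$ in one cusp. The area expansion follows by summing (9) over consecutive intervals and using Proposition 8.

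Let $a$ be a large regular value, and let $U_1,\dots,U_k$ be the noncompact components of $U\cap\{s\ge a\}$. Each has nonempty boundary, since $\Sigma$ is connected. Each is a piece, with its own integer $Q_j\ge0$ and function $E_j$. By definition,
$$\sum_j Q_j=Q,\qquad\sum_j E_j(a)\le E(a).$$
At most $Q$ components have $Q_j>0$. If $Q_j=0$, then Lemma 9 and (9) give $ce^{-a}\le C(h)E_j(a)$. Therefore
$$k\le Q+Ce^aE(a).$$
By Proposition 8 this is bounded independently of $a$. So $\Sigma$ has finitely many ends. ∎

## 4. Proof of Theorem 2

A surface with finite genus and finitely many ends has finite topology, by the classification of noncompact surfaces. So Theorem 1 shows that finite genus and finite topology are equivalent for $\Sigma$. A complete surface with integrable Gauss curvature has finite topology, by Huber's theorem [Hu]. It remains to analyse an annular end and compute the total curvature.

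In this section $\Delta$ and $\nabla$ are the flat operators on a half-cylinder with coordinates $(\xi,\theta)$, where $\theta\in\mathbb R/2\pi\mathbb Z$. A bar denotes the mean in $\theta$.

**Lemma 10.** *Let $\alpha\ge0$, $\omega=\sqrt{1+\alpha^2}$, and $0<b\ne\omega$. Let $u$ be a bounded vector-valued function with $\bar u=0$ and*
$$\Delta u=V(\xi)u+O(e^{-b\xi}),$$
*where $V\ge\alpha^2$ is bounded. Then $|u|+|\nabla u|=O(e^{-b\xi}+e^{-\omega\xi})$.*

*Proof.* Let $\phi(\xi)=\|u(\xi,\cdot)\|_{L^2}$. Wirtinger's inequality gives $\phi''\ge\omega^2\phi-Ce^{-b\xi}$ wherever $\phi>0$. By the maximum principle, for a large $C'$ and every $\varepsilon>0$,
$$\phi\le\frac{C}{\omega^2-b^2}e^{-b\xi}+C'e^{-\omega\xi}+\varepsilon e^{\omega\xi}.$$
Let $\varepsilon\to0$ and apply interior elliptic estimates. ∎

### Step 1. First-order behaviour

Parametrize the end conformally by $[0,L)\times\mathbb R/2\pi\mathbb Z$, with metric $\lambda^2(d\xi^2+d\theta^2)$. Let $(v,q)\in\Lambda\times\mathbb Z$ be its homotopy class. Put $\kappa=e^{-2s}|\nabla x|^2=\rho\lambda^2$. The immersion is harmonic, that is,
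$$\Delta s=-\kappa,\qquad\Delta x=2\nabla s\cdot\nabla x,\qquad\Delta t=0.\tag{12}$$
The function $\bar s$ is concave, and it tends to $\infty$ by properness. So $L=\infty$.

In the coordinate $z=e^{-\xi-i\theta}$, the positive superharmonic function $s$ extends superharmonically across $0$. Near $0$, its Riesz decomposition is
$$s=\alpha\xi+\frac1{2\pi}\int\log\frac1{|z-z'|}\,d\nu(z')+\text{a harmonic function}.$$
Here $\alpha\ge0$, and $\nu=\kappa\,d\xi\,d\theta$ is a finite measure with no atom at $0$. Thus
$$|\nabla(s-\alpha\xi)|\le C|z|+\frac1{2\pi}\int\frac{|z|}{|z-z'|}\,d\nu(z').$$
The integral of $|z|/|z-z'|$ over the band $|\xi-\xi_0|<1$ is bounded uniformly in $z'$ and $\xi_0$. For fixed $z'\ne0$ it tends to zero as $\xi_0\to\infty$. So $\nabla(s-\alpha\xi)\to0$ in $L^1$ on these bands. The same holds for $\kappa$.

Conformality gives $2\lambda^2=|\nabla s|^2+|\nabla t|^2+\kappa$ and $|\nabla t|\le\lambda$. Hence $\lambda\le|\nabla s|+\sqrt\kappa$, and $\lambda$ is bounded in $L^1$ on the bands. The Gauss equation gives $K\le0$, so $\log\lambda$ and $\lambda$ are subharmonic. Therefore $\lambda$ is bounded.

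Lift a unit parameter disc to $\mathbb H^n\times\mathbb R$. Move its centre to a fixed point by a translation in $(x,t)$ and a dilation in $(x,y)$. Elliptic estimates for (12) then give
$$|D^kx|+|D^ky|\le C_ky,\qquad|D^ks|+|D^kt|\le C_k\qquad(k\ge1).$$
In particular $\nabla s$ and $\kappa$ are uniformly Lipschitz. So $\nabla s\to(\alpha,0)$ and $\kappa\to0$ uniformly.

The holomorphic function $t_\xi-it_\theta$ is bounded. Hence $\nabla t=(\beta,qh/2\pi)+O(e^{-\xi})$ for some $\beta$. In the limit, conformality says
$$\beta q=0,\qquad\alpha^2+\beta^2=(qh/2\pi)^2.$$
Therefore $\beta=0$, $\alpha=|q|h/2\pi$, and $\lambda\to\alpha$.

### Step 2. The case $q\ne0$

For a suitable $t_0$, the harmonic function $2\pi(t-t_0)/(qh)-\theta$ extends across $z=0$ and vanishes there. Using it and its conjugate, we change $\xi+i\theta$ by a holomorphic term $O(e^{-\xi})$ so that $t=t_0+qh\theta/2\pi$ exactly. Conformality now reads
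$$(s_\xi-is_\theta)^2=\alpha^2-e^{-2s}(x_\xi-ix_\theta)\cdot(x_\xi-ix_\theta).$$
This equation and its imaginary part give
$$|\nabla s-(\alpha,0)|\le C\kappa,\qquad|s_\theta|\le Ce^{-s}|x_\xi|.$$

For large $\xi$ we have $s>\alpha\xi/2$. By Proposition 8, $\int_{\{\xi>\xi_0\}}\kappa=O(e^{-\alpha\xi_0/2})$. Since $\kappa\ge0$ is uniformly Lipschitz, $\kappa=O(e^{-\delta\xi})$ with $\delta=\alpha/6$. After translating $\xi$, we get $s=\alpha\xi+O(e^{-\delta\xi})$.

The function $u=x-\theta v/2\pi$ is single valued. By (12),
$$\Delta u-2\alpha u_\xi=2(s_\xi-\alpha)u_\xi+2s_\theta u_\theta+s_\theta v/\pi=O(e^{-\delta\xi}|\nabla u|).$$

Suppose $|\nabla u|=O(e^{(\alpha-c)\xi})$ for some $c\ge0$. This holds with $c=0$. Take $0<b\le c+\delta$ with $b\ne\omega=\sqrt{1+\alpha^2}$. Integrating $(e^{-2\alpha\xi}\bar u')'=O(e^{-(\alpha+b)\xi})$ from infinity gives $\bar u'=O(e^{(\alpha-b)\xi})$. Lemma 10 applies to $e^{-\alpha\xi}(u-\bar u)$ with $V=\alpha^2$. Together these replace $c$ by $\min(b,\omega)$.

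After finitely many steps we reach $c=\omega$. Hence
$$x=x_0+\frac\theta{2\pi}v+O(e^{-(\omega-\alpha)\xi}),\qquad s=\alpha\xi+O(e^{-\delta\xi}),\qquad t=t_0+\frac\theta{2\pi}qh.\tag{13}$$
The distance to the standard end is at most $e^{-s}|u-x_0|=O(e^{-\omega\xi})=O(y^{-\omega/\alpha})$. This is the stated rate.

### Step 3. The case $q=0$

Now $\lambda\to0$, $y=e^{o(\xi)}$ and $t=t_0+O(e^{-\xi})$. The map $p=(x,y)$ satisfies $|\nabla p|\le2\lambda y$ and
$$\Delta x=\frac{2\nabla y\cdot\nabla x}y,\qquad\Delta y=\frac{|\nabla y|^2-|\nabla x|^2}y.\tag{14}$$
Let $W=p_\theta-(v/2\pi,0)$. It has mean zero, and $y_\theta$ is one of its components. Differentiating (14) in $\theta$ gives
$$|\Delta W|\le C\lambda|\nabla W|+C\lambda^2|W|.$$

Put $Y(\xi)=\int|W|^2d\theta$. For large $\xi$, Wirtinger's inequality gives
$$Y''=2\int\big(|\nabla W|^2+W\cdot\Delta W\big)\,d\theta\ge Y.$$
Since $Y\le e^{o(\xi)}$, comparison with $Ce^{-\xi}+\varepsilon e^\xi$ gives $Y=O(e^{-\xi})$. By interior estimates, $|W|+|\nabla W|=O(e^{-\xi/2})$. In particular $x_\xi$ oscillates by $O(e^{-\xi/2})$ on each circle.

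By (14), $\int y^{-2}x_\xi\,d\theta$ is constant. The integrand is at most $\lambda/y$ in norm, so the constant is zero. Each component of $x_\xi$ therefore vanishes somewhere on each circle, and $x_\xi=O(e^{-\xi/2})$. Conformality now gives
$$y_\xi^2=|v/2\pi|^2+O(e^{-\xi/2}).$$
If $v=0$, then $y$ would be bounded, contrary to properness. So $v\ne0$. After translating $\xi$, we obtain in $C^1$
$$x=x_0+\frac\theta{2\pi}v+O(e^{-\xi/2}),\qquad y=\frac{|v|}{2\pi}\xi+O(e^{-\xi/2}),\qquad t=t_0+O(e^{-\xi}).\tag{15}$$

Let $u$ be the component of $(x-x_0)/y$ orthogonal to $v$. Then $u=O(e^{-\xi/2})$. By (14) and (15),
$$\Delta u=y^{-2}|\nabla p|^2u=2\xi^{-2}u+k,\qquad k=O(e^{-\xi/2}|u|).$$
The equation $\phi''=2\xi^{-2}\phi$ has the basis of solutions $\xi^2,\xi^{-1}$. Since $\bar u$ decays exponentially, variation of constants gives
$$\bar u(\xi)=\int_\xi^\infty\frac{\eta^3-\xi^3}{3\xi\eta}\,\bar k(\eta)\,d\eta.$$
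The kernel lies between $0$ and $(\eta-\xi)\eta/\xi$. So if $k=O(e^{-b\xi})$ with $0<b\ne1$, then $\bar u=O(e^{-b\xi})$. Lemma 10, applied to $u-\bar u$, then gives $u=O(e^{-b\xi}+e^{-\xi})$.

Use this first with $b=3/4$ and then with $b=5/4$. We get $u=O(e^{-\xi})$. The distance to the standard end is at most
$$|u|+|t-t_0|=O(e^{-\xi})=O(e^{-2\pi y/|v|}).$$

### Step 4. Smooth convergence and total curvature

The errors in (13) and (15) decay exponentially. By Step 1, their derivatives of every order are $O(y)$. Interpolation on unit bands, against a derivative of sufficiently high order, shows that all their derivatives decay exponentially too.

Thus, up to exponentially small errors in $C^1$, we have $\lambda=\alpha$ if $q\ne0$ and $\lambda=1/\xi$ if $q=0$. In both cases the total geodesic curvature $\int\partial_\xi\log\lambda\,d\theta$ of the circles tends to zero.

If $\Sigma$ has finite topology, truncate its ends along these circles and apply Gauss–Bonnet. Since $K\le0$, monotone convergence gives $\int_\Sigma K=2\pi\chi(\Sigma)$. ∎

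## 5. Proof of Theorem 3

Since $H\ne0$ and $N$ is orientable, $\Sigma$ is orientable. Work in one cusp, with upper half-space coordinates $(x_1,x_2,y)$. It suffices to prove
$$\operatorname{Area}(\{s>a\})=O(e^{-a}).\tag{16}$$
Indeed, Lemma 9 then bounds the number of ends, and finite topology follows.

Let $(n_1,n_2,\nu)$ be the Euclidean unit normal in the direction of the hyperbolic mean curvature vector. Let $dA_0$ and $\Delta_0$ be the area form and Laplacian induced by the Euclidean metric. Orient $\Sigma$ by this normal, so that
$$(dx_2\wedge dy,\ dy\wedge dx_1,\ dx_1\wedge dx_2)=(n_1,n_2,\nu)\,dA_0.$$
The mean curvature equation is
$$\Delta_0(x_1,x_2,y)=\frac{2(H-\nu)}y\,(n_1,n_2,\nu).\tag{17}$$

**Flux.** In the hyperbolic metric, (17) gives $\Delta s=-(1-H^2)-(\nu-H)^2$. So $\tau(a)=\int_{\{s=a\}}|\nabla s|$ is nonincreasing, and
$$(1-H^2)\operatorname{Area}(\{s>a\})\le\tau(a).$$
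To prove (16), we show that $\Phi(a)=e^a\tau(a)$ is bounded. Note that $\Phi(a)$ is the flux of $\nabla y$ through $\{s=a\}$.

Let $L(a)$ be the hyperbolic length of $\{s=a\}$, and let $k(a)=\int_{\{s=a\}}|\nabla s|^{-1}$. The area is finite, so $L$ and $k$ are integrable by the coarea formula. Choose regular values $b_j\to\infty$ with $L(b_j)\to0$. By Cauchy–Schwarz, $L^2\le\tau k$.

**Two exact forms.** Put
$$\omega_1=y^{-2}(*dx_1-H\,dx_2),\qquad\omega_2=y^{-2}(*dx_2+H\,dx_1).$$
By (17), $d(y^{-2}*dx_i)=2Hy^{-3}n_i\,dA_0$. It follows that both forms are closed. Their hyperbolic norms are at most $2e^{-s}$.

Choose a compact connected subsurface $\Sigma'$ that carries all the genus and contains the part of $\Sigma$ outside the cusps. Choose a regular value $a_0$ with $\{s\ge a_0\}$ disjoint from $\Sigma'$. Every simple closed curve $\gamma$ in $\{s\ge a_0\}$ separates $\Sigma$, and the side not containing $\Sigma'$ lies in the cusp. Apply Stokes' theorem on that side, truncated at $s=b_j$, and let $j\to\infty$. This gives $\int_\gamma\omega_i=0$. So $\omega_i=d\Psi_i$ on $\{s\ge a_0\}$.

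On each component $\gamma$ of a regular level $\{s=a\}$ with $a\ge a_0$, subtracting a constant from $\Psi_1$ shows that
$$\Big|\int_\gamma\Psi_1\,d\Psi_2\Big|\le4e^{-2a}\operatorname{Length}(\gamma)^2.$$
Put $I(a)=\int_{\{s>a\}}\omega_1\wedge\omega_2$. By Stokes' theorem again,
$$e^{3a}|I(a)|\le4e^aL(a)^2\le4\Phi(a)k(a).\tag{18}$$

**The estimate.** In the induced Euclidean metric, $|dx_1|^2+|dx_2|^2=1+\nu^2$. Hence
$$\omega_1\wedge\omega_2=y^{-4}(\nu-H)(1-H\nu)\,dA_0.$$
We also have the identity
$$(1-H^2)\,\nu(H-\nu)=-(\nu-H)^2-H(\nu-H)(1-H\nu).$$
Combining these with (17),
$$d*dy\le-\frac{2H}{1-H^2}\,e^{3s}\,\omega_1\wedge\omega_2.$$
Integrate over $\{a_0<s<b\}$, using
$$\int_{\{a_0<s<b\}}e^{3s}\omega_1\wedge\omega_2=e^{3a_0}I(a_0)-e^{3b}I(b)+3\int_{a_0}^be^{3a}I(a)\,da.$$
By (18), for regular $b$,
$$\Phi(b)\le C+C\Phi(b)k(b)+C\int_{a_0}^b\Phi k.$$

Since $k$ is integrable, for every large regular $b'$ there is a regular $b\in[b'-1,b']$ with $Ck(b)\le\frac12$. Since $\tau$ is nonincreasing, $\Phi(b')\le e\,\Phi(b)$. Hence
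$$\Phi(b')\le C'+C'\int_{a_0}^{b'}\Phi k.$$
By Gronwall's inequality $\Phi$ is bounded. This proves (16). ∎

## 6. The circle cannot be replaced by a torus

Let $T^2$ be a flat torus. A geodesic of $N$ that runs into cusps in both directions gives a proper totally geodesic immersion of $T^2\times\mathbb R$ into $N\times T^2$. Consider the minimal immersion
$$z\mapsto\operatorname{Re}\int^z(-\sinh z,\ i\cosh z,\ 1)\,\frac{dz}z,\qquad z\in\mathbb C\setminus\{0\}.$$
Its period around $0$ is $(0,-2\pi,0)$. After a scaling and a horizontal rotation, it therefore descends to $T^2\times\mathbb R$. It is proper there, because its last coordinate is a multiple of $\log|z|$. Its Gauss map is $e^z$, which has infinite degree.

So $N\times T^2$ contains a properly immersed minimal annulus of infinite total curvature.
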